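\documentclass[letterpaper, 11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ext}{ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Subdivisions of Root Polytopes and Ensembles of Matchings and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
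We characterize all polyhedral subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$ by two axioms on matchings, answering a question of Oh and Yoo. The same axioms work for the root polytope of every bipartite graph and, with flows in place of matchings, for every set of roots of type $A$. We also find the exact range of $n$ and $d$ in which the axioms of Oh and Yoo, as first worded, characterize triangulations.
\end{abstract}

\section{Introduction}

The cells of a subdivision of $\Delta_{n-1}\times\Delta_{d-1}$ are subgraphs of the complete bipartite graph $K_{n,d}$, and the subdivision can be recovered from the matchings they contain. Oh and Yoo \cite{OY} introduced \newword{matching ensembles} to describe the collections of matchings that come from triangulations, and asked for an analogue for arbitrary subdivisions \cite[Question 5.5]{OY}. In this paper we give one.

Let $G$ be any bipartite graph. We call a collection of matchings of $G$ an \newword{ensemble} if:
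\begin{itemize}
\item every matching of $G$ has the same vertex set as at least one member, and
\item whenever the vertex sets of two members have a symmetric difference of size at most two, every matching contained in the union of these two members is also a member.
\end{itemize}
We prove that ensembles are in bijection with the subdivisions, regular or not, of the root polytope $Q_G$ (Theorem~\ref{thm:bip}). The case $G=K_{n,d}$ answers the question. We then extend the bijection to all directed graphs, that is, to arbitrary sets of roots $e_s-e_t$ (Theorem~\ref{thm:main}).

The earlier characterizations by matchings concern triangulations. They rest on the linkage property of Sturmfels, Bernstein and Zelevinsky \cite{SZ,BZ}, which was developed further by Loho and Smith \cite{LS}. Yao \cite{Yao} gave a corrected proof of the theorem of Oh and Yoo, with linkage stated in terms of trees. Jiang, Yao, Yu and Zhang \cite{JYYZ} generalized matching ensembles to triangulations of $Q_G$, which are also encoded by the trianguloids of \cite{GNP}. Arbitrary subdivisions have been described by tropical oriented matroids \cite{AD,Horn,JYYZ}, whose axioms are conditions on the cells themselves. Several matchings on one vertex set occur in the matching multifields of Fink and Rinc\'on \cite{FR}. Our proof uses none of these characterizations, and it gives a new proof for triangulations as well.

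The wording of the linkage axiom matters. We show that the version printed in \cite{OY} characterizes the triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ if and only if $\min(n,d)\le4$ or $n=d=5$ (Theorem~\ref{thm:range}). The version used in \cite{Yao} is not affected.

\section{Subdivisions of root polytopes}

Let $D$ be a finite directed graph with vertex set $V$ and edge set $E$. We allow opposite edges, but no loops or repeated edges. For an edge $h$ from $s$ to $t$ put $\partial h=e_s-e_t\in\RR^V$, and extend $\partial$ linearly to $\RR^E$. We identify a set $H\subseteq E$ with its indicator vector, and write $\cone(H)$ for the cone generated by the roots $\partial h$, $h\in H$. The relative interior of $\cone(H)$ consists of the points $\partial x$ with $x\ge0$ and $\supp x=H$. A \newword{face} of $H$ is a set $\{h\in H\mid\lambda(\partial h)=0\}$, where $\lambda$ is a linear functional that is nonnegative on $\cone(H)$.

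\begin{definition}[{see \cite[Section 2.5]{DRS}}]
A \newword{subdivision} of $D$ is a collection $\SSS$ of subsets of $E$, called \newword{cells}, such that every face of a cell is a cell and the relative interiors of the cones of the cells partition $\cone(E)$. It is a \newword{triangulation} if the roots in each cell are linearly independent. It \newword{refines} $\SSS'$ if each of its cells is contained in a cell of $\SSS'$.
\end{definition}

A bipartite graph $G\subseteq K_{n,d}$ will always be directed from left to right. Its roots lie in an affine hyperplane that misses the origin, and they are the vertices of the \newword{root polytope} $Q_G$ of Postnikov \cite{Pos}. So the subdivisions of $G$ are the polyhedral subdivisions of $Q_G$ without new vertices. For $G=K_{n,d}$ this polytope is $\Delta_{n-1}\times\Delta_{d-1}$.

We will need two elementary facts.

\begin{lemma}\label{lem:cells}
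Let $\SSS$ be a subdivision of $D$.
\begin{enumerate}
\item[(a)] If $x\ge0$ is supported in some cell, and $K$ is a cell with $\partial x\in\cone(K)$, then $\supp x\subseteq K$.
\item[(b)] If $\beta$ and $\beta+\delta$ lie in $\cone(E)$, then there is a cell $K$ with $\beta+t\delta\in\cone(K)$ for all sufficiently small $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactly one cell $H$ has $\partial x$ in the relative interior of its cone, so $H$ is a face of every cell whose cone contains $\partial x$. Applied to a cell supporting $x$, this gives $\supp x\subseteq H$. Applied to $K$, it gives $H\subseteq K$. This proves (a). For (b), one of the finitely many cones contains $\beta+t\delta$ for a sequence of positive $t$ tending to $0$, and this cone is closed and convex.
\end{proof}

\section{Flows}

In this section we restate the notion of a subdivision in terms of lattice points. The point of view is that of $\mathcal A$-graded ideals \cite[Chapter 10]{Stu}, although we will need no algebra.

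A \newword{flow} is a vector $x\in\ZZ_{\ge0}^E$, and $\partial x$ is its \newword{boundary}. It is a \newword{unit flow} if $\partial x\in\{-1,0,1\}^V$. The unit flows of a bipartite graph are exactly its matchings, including the empty one.

Paths and cycles have no repeated vertices, but they may traverse edges in either direction. We regard them as vectors in $\ZZ^E$, with entry $1$ on the edges traversed forwards and $-1$ on those traversed backwards. A cycle is written $C=C^+-C^-$, and the edge sets $C^+$ and $C^-$ are its \newword{halves}. The edges in one half have distinct tails and distinct heads. Hence the two halves are different unit flows with the same boundary.

\begin{lemma}[Flow decomposition and integrality \cite{AMO}]\label{lem:decomp}
Every $z\in\ZZ^E$ is a sum of paths and cycles such that each term agrees in sign with $z$ on all of its edges, and each path runs from a vertex where $\partial z>0$ to a vertex where $\partial z<0$. The same holds for $z\in\RR^E$ if the terms are given positive real coefficients. Every integer point of $\cone(H)$ is the boundary of a flow supported in $H$.
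\end{lemma}

We call such a sum a \newword{decomposition} of $z$. Let $x$ and $y$ be flows. In a decomposition of $y-x$, the negative parts of the terms add up to at most $x$, and the positive parts to at most $y$. In particular, adding some of the terms to $x$ gives a flow. If $\partial y=\partial x$, all the terms are cycles. If $\partial y-\partial x=e_v-e_w$, exactly one term is a path.

For a subdivision $\SSS$, let $\F(\SSS)$ be the set of flows that are supported in a cell.

\begin{proposition}\label{prop:flows}
A set $\F$ of flows equals $\F(\SSS)$ for some subdivision $\SSS$ if and only if the following hold:
\begin{enumerate}
\item[(F1)] Every flow has the same boundary as some member of $\F$.
\item[(F2)] If $x\in\F$ and $y$ is a flow with $\supp y\subseteq\supp x$, then $y\in\F$.
\item[(F3)] If $x,y\in\F$ have the same boundary and $z$ is a flow with $x+z\in\F$, then $y+z\in\F$.
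\end{enumerate}
In that case $\SSS$ is unique.
\end{proposition}
\begin{proof}
For $\F(\SSS)$, condition (F1) follows from Lemma~\ref{lem:decomp}, (F2) is clear, and (F3) follows from Lemma~\ref{lem:cells}(a).

Conversely, let $\F$ satisfy the three conditions. Call $K\subseteq E$ \emph{closed} if $K\in\F$ and every $y\in\F$ with $\partial y\in\cone(K)$ is supported in $K$. We show that the closed sets form a subdivision.

Let $K'$ be the face of a closed set $K$ defined by $\lambda$. Then $K'\in\F$ by (F2). If $y\in\F$ and $\partial y\in\cone(K')$, then $y$ is supported in $K$ and $\lambda(\partial y)=0$, so $y$ is supported in $K'$. Thus $K'$ is closed.

Let $K$ be maximal among the edge sets in $\F$, and let $y\in\F$ with $\partial y\in\cone(K)$. Choose a flow $x$ supported in $K$ with $\partial x=\partial y$. Then $x$ and $x+K$ lie in $\F$, and so does $y+K$ by (F3). Now (F2) and maximality give $\supp y\subseteq K$, so $K$ is closed. It follows that $\F$ is exactly the set of flows supported in closed sets. By (F1), the cones of the closed sets contain all rational points of $\cone(E)$. There are finitely many of them, so they cover $\cone(E)$. As faces of closed sets are closed, their relative interiors cover it too.

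If the relative interiors for two closed sets $K,K'$ meet, then by rationality there are flows with the same boundary whose supports are $K$ and $K'$. Both flows lie in $\F$, so $K\subseteq K'\subseteq K$. Hence the closed sets form a subdivision.

Finally, if $\F=\F(\SSS)$, then every cell of $\SSS$ is closed by Lemma~\ref{lem:cells}(a). The relative interiors for these cells already cover $\cone(E)$, so there is no other closed set.
\end{proof}

The next lemma is the geometric fact behind our main axiom.

\begin{lemma}\label{lem:step}
If $x,y\in\F(\SSS)$ and $\|\partial y-\partial x\|_1\le2$, then $x$ and $y$ are supported in a common cell.
\end{lemma}
\begin{proof}
The vector $\delta=\partial y-\partial x$ is zero or equals $e_v-e_w$ for some $v\neq w$. If it is zero, apply Lemma~\ref{lem:cells}(a). Otherwise Lemma~\ref{lem:cells} gives a cell $K\supseteq\supp x$ and a real vector $z\ge0$ supported in $K$ with $\partial z=\partial x+t\delta$ for some $t>0$. A decomposition of $z-x$ contains a path $P$ from $v$ to $w$. The positive edges of $P$ lie in $K$. On its negative edges $x$ is positive, hence at least $1$. So $x+P$ is a flow supported in $K$ with boundary $\partial y$, and $\supp y\subseteq K$ by Lemma~\ref{lem:cells}(a).
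\end{proof}

\section{Ensembles}

We now define ensembles on any directed graph, and show that every subdivision gives one. For a bipartite graph, the following is the definition from the introduction.

\begin{definition}
An \newword{ensemble} on $D$ is a set $\M$ of unit flows that satisfies two axioms:
\begin{itemize}
\item (existence) Every unit flow has the same boundary as some member of $\M$.
\item (union) If $x,y\in\M$ and $\|\partial x-\partial y\|_1\le2$, then every unit flow supported in $\supp x\cup\supp y$ lies in $\M$.
\end{itemize}
It is \newword{generic} if no two members have the same boundary.
\end{definition}

\begin{lemma}\label{lem:subst}
Every ensemble $\M$ has the following properties:
\begin{itemize}
\item (closure) A unit flow supported in the support of a member of $\M$ lies in $\M$.
\item (substitution) If $x,x',y'\in\M$ satisfy $x'\le x$ and $\partial y'=\partial x'$, then $x-x'+y'\in\M$.
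\end{itemize}
\end{lemma}
\begin{proof}
Closure is the union axiom with $x=y$. For substitution, take a decomposition $x-x'=\pi_1+\dots+\pi_r$, and put $x_k=x'+\pi_1+\dots+\pi_k$ and $y_k=y'+\pi_1+\dots+\pi_k$. Their common boundary lies coordinatewise between $\partial x'$ and $\partial x$. So they are unit flows, and $x_k\in\M$ by closure. If $y_k\in\M$, then the union axiom for $y_k$ and $x_{k+1}$ gives $y_{k+1}\in\M$. Since $y_0\in\M$, we get $y_r\in\M$.
\end{proof}

Extending the extraction method of \cite{OY}, we let $\ext(\SSS)$ be the set of unit flows in $\F(\SSS)$. Condition (F1) and Lemma~\ref{lem:step} give:

\begin{proposition}\label{prop:ext}
For every subdivision $\SSS$ of $D$, the set $\ext(\SSS)$ is an ensemble.
\end{proposition}

For example, put real weights on the edges of a bipartite graph. By linear programming duality, the ensemble of the resulting regular subdivision consists of the matchings that have minimum weight for their vertex set.

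Extraction loses no information.

\begin{lemma}\label{lem:inj}
A flow $x$ lies in $\F(\SSS)$ if and only if every unit flow supported in $\supp x$ lies in $\ext(\SSS)$. The map $\ext$ is injective, and $\SSS$ refines $\SSS'$ if and only if $\ext(\SSS)\subseteq\ext(\SSS')$. Moreover, $\SSS$ is a triangulation if and only if $\ext(\SSS)$ is generic.
\end{lemma}
\begin{proof}
The condition on $x$ is clearly necessary. Suppose that it holds, and choose $y\in\F(\SSS)$ with $\partial y=\partial x$ and $\|x-y\|_1$ minimal. If $y\ne x$, let $C$ be a cycle in a decomposition of $x-y$. Since $C^+\le x$ and $C^-\le y$, both halves lie in $\F(\SSS)$. By (F3) so does $y+C$, which is closer to $x$. Hence $y=x$.

Thus $\ext(\SSS)\subseteq\ext(\SSS')$ is equivalent to $\F(\SSS)\subseteq\F(\SSS')$, which says that $\SSS$ refines $\SSS'$. Injectivity follows from the uniqueness in Proposition~\ref{prop:flows}.

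A linearly dependent cell contains a cycle, whose halves are two members of $\ext(\SSS)$ with the same boundary. Conversely, two such members lie in a common cell by Lemma~\ref{lem:step}, and that cell is dependent.
\end{proof}

For bipartite graphs, a small part of the union axiom will turn out to be enough. Write $V(x)$ for the set of vertices covered by $\supp x$, and $vj$ for the edge joining $v$ and $j$, whichever of the two is on the left.

\begin{definition}
A \newword{local ensemble} on a bipartite graph is a set $\M$ of matchings that satisfies existence, closure, substitution and the following axiom:
\begin{itemize}
\item (linkage) Let $M,M'\in\M$ with $V(M')\setminus V(M)=\{v\}$ and $V(M)\setminus V(M')=\{w\}$. If $vj\in M'$ and $ij\in M$, then $M-ij+vj\in\M$.
\end{itemize}
\end{definition}

Here $v$ and $w$ lie on the same side, which may be either side. Every ensemble on a bipartite graph is a local ensemble, by Lemma~\ref{lem:subst} and the union axiom.

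As an example take $K_{2,d}$, and for distinct right vertices write $j\preceq k$ if $\{1j,2k\}\in\M$. Existence says that any two right vertices are comparable, and linkage says that $\preceq$ is transitive. We obtain the ordered set partitions of the right vertices, which are known to index the subdivisions of the prism $\Delta_1\times\Delta_{d-1}$.

Substitution is vacuous in the generic case, but it cannot be dropped in general. On $K_{3,3}$, one perfect matching together with all smaller matchings satisfies the other three axioms and violates this one.

\section{Ensembles and subdivisions of $Q_G$}\label{sec:bip}

In this section we build a subdivision from a local ensemble $\M$ on a bipartite graph $G$. The plan is to show that the axioms survive when a vertex is doubled. After enough doublings any given flow becomes a matching, and then (F1) and (F3) are instances of existence and substitution. Splitting a vertex to turn topes into matchings appears in \cite{LS}. Here the two copies of a vertex remain tied, so the induction depends on allowing non-generic ensembles.

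Call a flow \newword{good} if every matching in its support lies in $\M$. By closure, the good matchings are the members of $\M$. For $z\in\ZZ^E$, let $\deg z$ be the vector whose entry $\deg_v z$ is the sum of $z$ over the edges at $v$. It is $\partial z$ with the signs of the right coordinates reversed. The signs along a path or cycle of $G$ alternate. If $\deg z=e_v\pm e_w$ with $v\ne w$, then a decomposition of $z$ has exactly one path. This path joins $v$ and $w$, and its edge at either end has the sign of $\deg z$ at that end.

We begin with two consequences of linkage.

\begin{lemma}\label{lem:prefix}
Let $M,M',v,w$ be as in the linkage axiom, and let $P$ be the path joining $v$ and $w$ in $M'-M$. If $P_0$ is a segment of $P$ of even length that starts at $v$, then $M+P_0\in\M$.
\end{lemma}
\begin{proof}
Apply linkage repeatedly, keeping $M'$ fixed. Each step advances two edges along $P$.
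\end{proof}

\begin{lemma}\label{lem:add}
Let $M,M'\in\M$ with $|V(M)\mathbin{\triangle}V(M')|=2$. If $v\notin V(M)$ and $f=vj\in M'$, then $M+f$ is good.
\end{lemma}
\begin{proof}
If $|M'|=|M|$, then $M$ has an edge $ij$, and the maximal matchings in $M+f$ are $M$ and $M-ij+f$. So linkage and closure apply. Otherwise $V(M')=V(M)\cup\{v,p\}$, with $p$ on the side of $j$. If $p=j$, substituting $M$ for $M'-f$ in $M'$ gives $M+f\in\M$. If $p\ne j$, deleting the edge at $p$ from $M'$ brings us back to the first case.
\end{proof}

Now fix a vertex $u$. Call a flow \newword{small} if its degree is at most $2$ at $u$ and at most $1$ elsewhere. A small flow $x$ that is not a matching has two distinct edges $a,b$ at $u$. It is good exactly when $x-a$ and $x-b$ both lie in $\M$. The next three lemmas give existence, substitution and linkage for small flows.

\begin{lemma}\label{lem:smallE}
Every small flow $x$ has the same degree vector as some good flow.
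\end{lemma}
\begin{proof}
We may assume that $\deg_u x=2$. Pick an edge $uk$ of $x$, and pick $M\in\M$ with the same vertex set as the matching $x-uk$. Let $uj$ be the edge of $M$ at $u$. A decomposition of $x-M$ contains a path $P$ joining $u$ and $k$, whose only edge at $u$ is positive. So $M+P$ contains $uj$, and $M+P-uj$ is a matching. Its vertex set is $V(M)$ with $j$ replaced by $k$. Let $M'\in\M$ have this vertex set. Then $M'+uj$ has the same degree vector as $x$, and it is good by Lemma~\ref{lem:add}, since $j\notin V(M')$ and $uj\in M$.
\end{proof}

\begin{lemma}\label{lem:smallS}
Let $x$ be a good small flow, and let $C$ be a cycle with $C^-\le x$ and $C^+\in\M$. Then $x+C$ is good.
\end{lemma}
\begin{proof}
If $x$ is a matching, this is substitution. Otherwise let $a=up$ and $b=uq$ be the edges of $x$ at $u$. If $C$ avoids $u$, apply substitution to $x-a$ and to $x-b$.

So assume that $a\in C^-$, and let $a'=up'$ be the edge of $C^+$ at $u$. The vertex $q$ is not on $C$, because its only edge in $x$ is $b\notin C^-$. Substitution in $x-b$ gives $x+C-b\in\M$. The difference $(x+C-b)-(x-a)$ is the path that starts at $p$, follows $C$ to $p'$ while avoiding $u$, and ends with the edges $a'$ and $b$. Its segment from $p$ to $p'$ is $C+a-a'$ and has even length. Adding this segment to $x-a$, we get $x+C-a'\in\M$ by Lemma~\ref{lem:prefix}. The edges of $x+C$ at $u$ are $a'$ and $b$, so $x+C$ is good.
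\end{proof}

\begin{lemma}\label{lem:smallL}
Let $x$ and $y$ be good small flows with $\deg y-\deg x=e_v-e_w$, where $v=w$ is allowed. Assume that either $v=u$ and $\deg_u x\le1$, or $v\ne u$ and $\deg_v x=0$. If $f$ is an edge of $y$ at $v$, then $x+f$ is good.
\end{lemma}
\begin{proof}
We may assume that $f$ is not an edge of $x$, so that $f$ is a positive edge of some term in a decomposition of $y-x$. Both halves of each cycle in this decomposition lie in $\M$. If $v\ne w$, let $P$ be the path in the decomposition. Subtracting the cycles from $y$ one at a time, we see from Lemma~\ref{lem:smallS} that $x+P$ is good.

First let $v=u$, so that $x$ is a matching. If $\deg_u x=0$, then $y$ is a matching too, and Lemma~\ref{lem:add} applies. Otherwise let $a$ be the edge of $x$ at $u$. A matching that contains $f$ omits $a$, so it is enough to show that $x-a+f$ is good. This follows from Lemma~\ref{lem:add} with $M=x-a$. We take $M'=x+C$ if $f$ lies on a cycle $C$ of the decomposition, and $M'=x+P-a$ if $f$ lies on $P$.

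Now let $v\ne u$. Since $x$ has no edge at $v$, we have $v\neq w$, and $f$ is the edge of $P$ at $v$. So we may assume that $y=x+P$. If $x$ is a matching, then so is $y$, and Lemma~\ref{lem:add} applies. Otherwise let $a=up$ and $b=uq$ be the edges of $x$ at $u$. We have to show that $x-a+f$ and $x-b+f$ are good.

An edge of $x$ can only be negative in $P$, and $P$ has at most one negative edge at $u$. So we may assume that $b$ is not on $P$. Then $x-b$ and $y-b$ are members of $\M$ that differ by $P$, and $x-b+f$ is good by Lemma~\ref{lem:add}. If $a$ is not on $P$ either, the same argument finishes the proof. Assume therefore that $a$ is a negative edge of $P$.

Put $W=V(x)\cup\{v\}$, so that $V(x-a)=W\setminus\{v,p\}$. By Lemma~\ref{lem:add}, it suffices to find a member of $\M$ that contains $f$ and whose vertex set is
\begin{equation}\label{eq:goal}
W,\qquad W\setminus\{p,q\}\ \text{(with $q$ on the side of $v$)},\qquad\text{or}\qquad W\setminus\{p,w\}.
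\end{equation}
In the second case we interpret the choice as follows, because $p$ and $q$ are then both on the side of $v$: the set $W\setminus\{p,q\}$ arises from $V(x-a)$ by replacing $q$ with $v$. For a vertex $r$ of $P$, let $P_r$ be the segment of $P$ from $v$ to $r$.

\emph{Case 1: starting from $v$, the path $P$ meets $u$ before $p$.} Then $P_p$ ends with the negative edge $a$, so it has even length. Lemma~\ref{lem:prefix}, applied to $x-b$ and $y-b$, gives $x-b+P_p\in\M$. This matching contains $f$ and has vertex set $W\setminus\{p,q\}$.

\emph{Case 2: the path $P$ meets $p$ before $u$.} Then $P_u$ has even length, and $x+P_u$ is a matching with vertex set $W$ that contains $f$. If $u=w$, it equals $y$ and we are done. So let $u\ne w$. By existence, the set $\M_W$ of members of $\M$ with vertex set $W$ is not empty.

Lemma~\ref{lem:prefix} gives $x-b+P_u\in\M$. If some $T\in\M_W$ contains $b$, then substituting $x-b+P_u$ for $T-b$ gives $x+P_u\in\M_W$, and we are done. We may therefore assume that no member of $\M_W$ contains $b$ or $f$.

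Take $T\in\M_W$. A decomposition of $T-x$ consists of cycles and a path joining $v$ and $u$. By substitution we can subtract the cycles from $T$ and stay in $\M_W$, so assume that $T-x$ is this path. Its only edge at $u$ is negative. Hence the edge of $T$ at $u$ is $a$ or $b$, and by our assumption it is $a$.

Next take a decomposition of $y-T$, which has degree vector $e_u-e_w$. The edge $a$ is negative in $y-T$, while the only edge at $u$ of the path in this decomposition is positive. So $a\in C^-$ for a cycle $C$ with $C^-\le T$ and $C^+\le y$. By substitution $T+C\in\M_W$, and therefore $f\notin C^+$. By Lemma~\ref{lem:smallS} the flow $y-C$ is good, and it contains both $f$ and $a$. Thus $y-C-a$ is a member of $\M$ that contains $f$. Its vertex set is $W\setminus\{p,w\}$, as required in \eqref{eq:goal}.
\end{proof}

Let $G'$ be the graph obtained from $G$ by adding a \newword{twin} $u'$ of $u$, that is, a new vertex with the same neighbors. Identifying $u'$ with $u$ projects flows of $G'$ to flows of $G$, and matchings of $G'$ to small flows. Let $\M'$ be the set of matchings of $G'$ whose projection is good.

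\begin{lemma}\label{lem:double}
The set $\M'$ is a local ensemble on $G'$. A flow of $G'$ is good for $\M'$ if and only if its projection is good for $\M$.
\end{lemma}
\begin{proof}
Closure is clear. Let $X$ be a matching of $G'$ with projection $x$. Every flow with the same degree vector as $x$ lifts to a matching with vertex set $V(X)$, so existence follows from Lemma~\ref{lem:smallE}.

For substitution, let $x,x',y'$ be the projections of the three matchings in the axiom. The terms in a decomposition of $y'-x'$ are cycles with both halves in $\M$. Adding them to $x$ one at a time, we see from Lemma~\ref{lem:smallS} that $x-x'+y'$ is good.

For linkage, let $x,y,f$ be the projections of $M$, $M'$ and $vj$. They satisfy the hypotheses of Lemma~\ref{lem:smallL}, with $v$ and $w$ replaced by their images in $G$. The projection of $M-ij+vj$ is supported in $x+f$, so it is good.

The last claim holds because every matching in the support of the projection of a flow lifts to a matching in the support of that flow, while every matching in the support of the flow projects into the support of the projection.
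\end{proof}

\begin{proposition}\label{prop:bip}
For every local ensemble $\M$ on $G$, there is a subdivision $\SSS$ of $Q_G$ with $\ext(\SSS)=\M$.
\end{proposition}
\begin{proof}
Let $G_m$ be obtained from $G$ by replacing each vertex with $m$ twins. By repeated use of Lemma~\ref{lem:double}, the matchings of $G_m$ whose projection to $G$ is good form a local ensemble.

We check that the good flows of $G$ satisfy the conditions of Proposition~\ref{prop:flows}. Condition (F2) holds by definition. Any flow lifts to a matching of $G_m$ for large $m$, so (F1) follows from existence in $G_m$. For (F3), lift $x+z$ to a matching $X+Z$ of some $G_m$, where $X$ lifts $x$ and $Z$ lifts $z$. Since $\deg y=\deg x$, the flow $y$ lifts to a matching $Y$ with $V(Y)=V(X)$. Substituting $Y$ for $X$ shows that $y+z$ is good.

So the good flows are $\F(\SSS)$ for a subdivision $\SSS$, and the matchings among them are the members of $\M$.
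\end{proof}

Combining this with Proposition~\ref{prop:ext} and Lemma~\ref{lem:inj}, we can answer the question of Oh and Yoo.

\begin{theorem}\label{thm:bip}
On any bipartite graph $G$, ensembles and local ensembles are the same, and $\ext$ is a bijection from the subdivisions of $Q_G$ to the ensembles on $G$. In particular, the subdivisions of $\Delta_{n-1}\times\Delta_{d-1}$ are in bijection with the ensembles on $K_{n,d}$.
\end{theorem}

Each set $U$ of vertices of $G$ induces a subgraph $G[U]$ and a face $Q_{G[U]}$ of $Q_G$. Call $U$ \newword{nearly balanced} if its numbers of left and right vertices differ by at most one.

\begin{corollary}
Suppose that subdivisions are given on a family of faces $Q_{G[U]}$ which includes those for all nearly balanced $U$, and that they agree on common faces. Then they extend to a unique subdivision of $Q_G$. In particular, for $n\ge k>d$, every subdivision of the product of the $(k-1)$-skeleton of $\Delta_{n-1}$ with $\Delta_{d-1}$ extends uniquely to $\Delta_{n-1}\times\Delta_{d-1}$.
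\end{corollary}
\begin{proof}
Let $\M$ be the set of matchings that lie in the given cells. Each instance of either axiom takes place inside a nearly balanced set, so $\M$ is an ensemble by Proposition~\ref{prop:ext}. By Lemma~\ref{lem:inj}, applied to each face, a subdivision $\SSS$ extends the given ones if and only if $\ext(\SSS)=\M$. Now apply Theorem~\ref{thm:bip}.
\end{proof}

For triangulations, the statement about skeleta is due to Ceballos, Padrol and Sarmiento \cite{CPS}, who also showed that the bound $k>d$ is optimal.

\section{Generic ensembles and triangulations of $\Delta_{n-1}\times\Delta_{d-1}$}

In this section we compare our axioms with the earlier ones. Throughout, $\M$ is a set of matchings of $K_{n,d}$ that satisfies closure and has exactly one member on each vertex set with equally many left and right vertices. As in \cite{OY}, we call this a \newword{matching field}. By Theorem~\ref{thm:bip} and Lemma~\ref{lem:inj}, a matching field comes from a triangulation if and only if it satisfies our linkage axiom.

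Let $I$ and $J$ be vertex sets on opposite sides with $|I|=|J|+1$. For $i\in I$, write $M_i$ for the member of $\M$ on $(I\cup J)\setminus\{i\}$. The axiom used in \cite{Yao} requires the union of the $M_i$ to be a tree. This implies our linkage axiom: the matchings $M_v-ij+vj$ and $M_i$ lie in the tree and have the same vertex set, so they are equal. Thus Theorem~\ref{thm:bip} recovers the construction of a triangulation from these axioms.

The axiom printed in \cite[Definition 4.1]{OY} does not say which edge is to be exchanged. To keep the two apart, we give it another name:
\begin{itemize}
\item (replacement) For each nonempty $M\in\M$ and each $v\notin V(M)$, there is an edge $ij\in M$, with $i$ on the side of $v$, such that $M-ij+vj\in\M$.
\end{itemize}
For a matching field, linkage implies replacement. The converse holds in small cases.

\begin{lemma}\label{lem:small}
If $\min(n,d)\le4$ or $n=d=5$, then every matching field that satisfies replacement also satisfies linkage.
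\end{lemma}
\begin{proof}
Each instance of linkage concerns two matchings $M_v,M_w$ for some $I,J$ as above, and our hypothesis gives $|I|\le5$. The two halves of a cycle cannot both lie in $\M$. So no cycle occurs in a decomposition of the difference of two good flows.

Define a graph $\Gamma$ on $I$ by joining $i$ and $i'$, with label $j$, when $M_i-M_{i'}$ is the path $i,j,i'$. In that case $t_j=M_i\cup M_{i'}$ is a good flow of degree $2$ at $j$ and degree $1$ on the rest of $I\cup J$. There is at most one such good flow, and it determines $\{i,i'\}$. So no label is repeated. By replacement $\Gamma$ has no isolated vertex. It therefore has at most two components, and at least $|I|-2=|J|-1$ edges. Hence at most one element of $J$ is not a label.

Suppose that $j$ is a label and $vj\in M_w$. The difference $t_j-M_w$ is a single path, whose edge at $j$ is positive. So $vj\in t_j$, and $t_j-vj=M_v$. Thus $M_v+vj$ is good. This proves every instance of linkage in which $j$ is a label.

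In general, $M_w-M_v$ is a path $v=i_0,j_1,i_1,\ldots,j_m,i_m=w$, and we need $M_v-i_1j_1+vj_1\in\M$. If $j_1$ is a label, we are done. Otherwise $j_2,\ldots,j_m$ are all labels. Apply linkage to $M_{i_l}$ and $M_v$ for $l=m,\ldots,2$ in turn. This gives $M_{i_{l-1}}=M_{i_l}-i_{l-1}j_l+i_lj_l$, so $M_{i_1}$ is the required matching.
\end{proof}

\begin{lemma}\label{lem:counter}
If $n\ge6$ and $d\ge5$, there is a matching field that satisfies replacement but not linkage.
\end{lemma}
\begin{proof}
First let $(n,d)=(6,5)$. Name the left vertices $s_k,t_k$ and the right vertices $p,q,r_k$, where $k\in\ZZ/3\ZZ$. Let $\Theta$ be the union of the three paths $p,s_k,r_k,t_k,q$, and put
\[
A_k=\{s_kp,\ t_kr_k\},\qquad B_k=\{s_kr_k,\ t_kq\}.
\]
The graph $\Theta$ has three cycles. Their halves are $A_k\cup B_{k+1}$, which we call \emph{forbidden}, and $A_{k+1}\cup B_k$. Give the edges of $\Theta$ weight $0$, and give the other edges the distinct weights $1,2,4,\ldots$. Let $\M$ consist of the matchings that have minimum weight for their vertex set and contain no forbidden half.

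Let $U$ be a proper subset of the eleven vertices. Any two cycles of $\Theta$ cover all the vertices, so $\Theta[U]$ has at most one cycle. Matchings of equal weight agree outside $\Theta$. Hence, on a given vertex set inside $U$, either the matching of minimum weight is unique and contains no half of a cycle of $\Theta$, or there are two such matchings and they differ by that one cycle. If the cycle is present, add $1/2$ to the weight of one edge of its forbidden half. The members of $\M$ inside $U$ are then the unique matchings of minimum weight, so they form the ensemble of a regular triangulation. Every matching misses some vertex, so $\M$ is a matching field. It also follows that replacement holds whenever $V(M)\cup\{v\}$ is a proper subset.

It remains to look at the members of $\M$ with five edges. They have weight $0$, and they are
\[
M_{s_k}=\{t_kr_k\}\cup A_{k+2}\cup B_{k+1},\qquad M_{t_k}=\{s_kr_k\}\cup A_{k+2}\cup B_{k+1}.
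\]
These two differ only in the edge at $r_k$, so replacement holds for them as well. However, $s_1p\in M_{s_2}$, while $M_{s_1}-s_3p+s_1p$ contains the forbidden half $A_1\cup B_2$. So linkage fails.

To reach larger $n$ and $d$, add one vertex $z$ at a time, say on the left. Order the right vertices linearly. Add to $\M$ all matchings $zj+M$ in which $M\in\M$ and $j$ precedes every right vertex of $M$. The result is a matching field in which linkage still fails. We check the new instances of replacement, ignoring matchings with one edge, for which it is automatic. For an old matching and $v=z$, replace the edge at its first right vertex. For $zj+M$ and a right vertex $v$ that precedes $j$, replace $zj$ by $zv$. For $zj+M$ and any other $v$, use replacement in $M$. Adding a right vertex is symmetric.
\end{proof}

The two lemmas and the symmetry between $n$ and $d$ give the exact range.

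\begin{theorem}\label{thm:range}
The matching fields that satisfy replacement are exactly those extracted from triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ if and only if $\min(n,d)\le4$ or $n=d=5$.
\end{theorem}

Outside this range there are strictly more such matching fields than triangulations. So \cite[Theorem 5.4]{OY} has to be read with the stronger form of linkage.

\section{Ensembles and subdivisions for directed graphs}

In this last section we pass from bipartite graphs to an arbitrary directed graph $D$. We use a variant of the classical translation of systems of paths into matchings \cite{IP}.

Let $\M$ be an ensemble on $D$. Let $\hat G$ be the bipartite graph with left side $V$ and right side a copy $\bar V$ of $V$, which has an edge $s\bar t$ whenever $D$ has a directed path from $s$ to $t$. We allow $s=t$, so $\hat G$ contains the matching $\Id=\{v\bar v\mid v\in V\}$. A flow $x$ of $D$ gives a flow $\hat x$ of $\hat G$, by sending the edge from $s$ to $t$ to $s\bar t$.

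A \newword{routing} of a matching $M$ of $\hat G$ is a sum of directed paths of $D$, one from $s$ to $t$ for each $s\bar t\in M$. The path is empty when $s=t$, and different paths need not be disjoint. If $M$ matches $I$ with $\bar J$, its routings have boundary $\sum_{s\in I}e_s-\sum_{t\in J}e_t$, so they are unit flows. Let $\hat\M$ be the set of matchings of $\hat G$ that have a routing in $\M$.

\begin{lemma}
The set $\hat\M$ is an ensemble on $\hat G$, and it contains $\Id$.
\end{lemma}
\begin{proof}
Given a matching between $I$ and $\bar J$, choose $x\in\M$ with the same boundary as its routings. A decomposition of $x$ consists of directed cycles and of directed paths that match $I\setminus J$ with $J\setminus I$. The sum of the paths lies in $\M$ by closure. Together with empty paths at the vertices of $I\cap J$, they route a matching between $I$ and $\bar J$. This proves existence.

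Let $M,M'\in\hat\M$ have routings $x,y\in\M$, and let $|V(M)\mathbin{\triangle}V(M')|\le2$. Then $\|\partial x-\partial y\|_1\le2$. Every matching in $M\cup M'$ has a routing supported in $\supp x\cup\supp y$, and this routing lies in $\M$. This proves the union axiom. Finally, $\Id$ is routed by $0\in\M$.
\end{proof}

By Theorem~\ref{thm:bip}, we have $\hat\M=\ext(\hat\SSS)$ for a subdivision $\hat\SSS$ of $\hat G$. Write $\hat\F=\F(\hat\SSS)$. Let $\LL$ be the set of flows $X$ of $\hat G$ with $X+\Id\in\hat\F$; it plays the role of the link of $\Id$. Let $\partial_0X\in\ZZ^V$ be the image of $\partial X$ when each $e_{\bar v}$ is identified with $e_v$. Then $\partial_0\hat x=\partial x$, and $\partial_0$ vanishes on the edges of $\Id$.

\begin{lemma}\label{lem:link}
The set $\LL$ satisfies (F1), (F2) and (F3) with $\partial_0$ in place of $\partial$. Moreover, let $X\in\LL$ and $\pi\in\M$.
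\begin{enumerate}
\item[(a)] If $\pi$ is a directed path from $s$ to $t\neq s$, and $s\bar t\in\supp X$, then $X-s\bar t+\hat\pi\in\LL$.
\item[(b)] If $\pi$ is a directed cycle, then $X+\hat\pi\in\LL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (F2) is inherited from $\hat\F$. For (F1), let $X$ be any flow of $\hat G$. By Lemma~\ref{lem:cells}, some cell $K$ contains $\Id$ and has $\partial(\Id+tX)$ in its cone for all small $t\ge0$. For a large integer $m$, there is then a flow $Y$ supported in $K$ with $\partial Y=\partial(m\,\Id+X)$. We have $Y\in\LL$ and $\partial_0Y=\partial_0X$.

For (F3), let $X$, $Y$ and $X+Z$ lie in $\LL$, with $\partial_0X=\partial_0Y$. Then $\partial X-\partial Y$ is an integer combination of the vectors $e_v-e_{\bar v}$. So there are flows $A,B$ supported in $\Id$ with $\partial(X+A)=\partial(Y+B)$. The flows $X+A$, $Y+B$ and $X+A+Z+\Id$ lie in $\hat\F$. Hence so does $Y+B+Z+\Id$, and $Y+Z\in\LL$.

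In (a) and (b), $\hat\pi$ is a matching routed by $\pi$, so $\hat\pi\in\hat\F$. In (a), let $A$ consist of the edges $v\bar v$ for the interior vertices $v$ of $\pi$. Then $\partial\hat\pi=\partial(s\bar t+A)$, and (F3) for $\hat\F$ lets us replace $s\bar t+A$ by $\hat\pi$ in $X+A+\Id$. In (b), let $A$ consist of the edges $v\bar v$ for all vertices of $\pi$, and replace $A$ by $\hat\pi$ in the same way.
\end{proof}

\begin{proposition}\label{prop:dig}
For every ensemble $\M$ on $D$, there is a subdivision $\SSS$ of $D$ with $\ext(\SSS)=\M$.
\end{proposition}
\begin{proof}
Let $\F$ be the set of flows $x$ of $D$ such that $\hat x\in\LL$ and each edge of $\supp x$, viewed as a unit flow, lies in $\M$. Conditions (F2) and (F3) for $\F$ follow from those for $\LL$.

For (F1), let $x$ be a flow, and choose $Y\in\LL$ with $\partial_0Y=\partial x$. We may delete from $Y$ all edges of $\Id$. Each remaining edge $s\bar t$ lies in $\hat\M$, so it is routed by a path $\pi\in\M$. By Lemma~\ref{lem:link}(a), we can replace these edges, counted with multiplicity, one at a time by the corresponding matchings $\hat\pi$. The result is $\hat y\in\LL$ for a flow $y$ with $\partial y=\partial x$. The edges of $y$ lie in $\M$ by closure, so $y\in\F$. Hence $\F=\F(\SSS)$ for a subdivision $\SSS$.

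Let $x\in\M$, and decompose it into directed paths and cycles. Each term lies in $\M$ by closure. The endpoints of the paths are all distinct, so the paths route a matching $M$. Every matching in $M+\Id$ has a routing supported in $\supp x$, and so lies in $\hat\M$. By Lemma~\ref{lem:inj} we get $M\in\LL$. Parts (a) and (b) of Lemma~\ref{lem:link} now give $\hat x\in\LL$. The edges of $x$ lie in $\M$, so $x\in\F$. Thus $\M\subseteq\ext(\SSS)$.

Conversely, let $x\in\F$ be a unit flow. Choose $y\in\M$ with $\partial y=\partial x$ and $\|x-y\|_1$ minimal. Suppose that $y\ne x$, and let $C$ be a cycle in a decomposition of $x-y$. The edges of $C^+$ give a matching of $\hat G$ that is contained in $\hat x$, and hence lies in $\hat\M$. So it has a routing $\sum_{h\in C^+}\pi_h$ in $\M$, where $\partial\pi_h=\partial h$. Both $\pi_h$ and $h$ lie in $\M$. Substituting $h$ for $\pi_h$, for each $h$ in turn, gives $C^+\in\M$. Substituting $C^+$ for $C^-$ in $y$ then gives $y+C\in\M$, which is closer to $x$. This is a contradiction, so $x=y\in\M$.
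\end{proof}

Propositions~\ref{prop:ext} and~\ref{prop:dig}, together with Lemma~\ref{lem:inj}, give our main result.

\begin{theorem}\label{thm:main}
For every directed graph $D$, the map $\ext$ is a bijection from the subdivisions of the root configuration $\{e_s-e_t\mid (s,t)\in E\}$ to the ensembles on $D$. Under this bijection, refinement corresponds to inclusion, and triangulations correspond to generic ensembles.
\end{theorem}

Our proofs use the integrality in Lemma~\ref{lem:decomp}. It fails for the vectors $e_s+e_t$ given by the edges of a graph with odd cycles, and we leave that case open.

\begin{question}
Can the subdivisions of the second hypersimplex, the convex hull of the vectors $e_s+e_t$ with $s\ne t$, be characterized by similar axioms on fractional perfect matchings?
\end{question}

\end{document}
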